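\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\Pb}{\mathcal{P}_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal BDG inequalities for stochastic Volterra integrals]
{Optimal Burkholder--Davis--Gundy inequalities for stochastic Volterra integrals with singular kernels and unbounded adapted integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic Volterra integrals, stochastic convolutions, maximal inequalities, decreasing rearrangement, sample path continuity.}

\begin{document}

\begin{abstract}
We study the supremum of
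\[
X_t=\int_0^tK(t-s)u_s\,dW_s,\qquad 0\le t\le T,
\]
for a Brownian motion $W$ and a predictable process $u$. For every nonnegative nonincreasing kernel $K\in L^2(0,T)$ we find the functional of the decreasing rearrangement of $u$ which replaces the quadratic variation in the Burkholder--Davis--Gundy inequality. It is optimal up to universal constants for every kernel and every distribution of the integrand, and its finiteness is the exact criterion for continuity of paths. In particular, for $2<p<\infty$ the inequality $\EE\sup_t|X_t|^p\le C\,\EE\int_0^T|u_s|^pds$ holds if and only if $t^{-1/2}K(t)$ belongs to $L^{p/(p-1)}(0,T)$. We also prove an upper bound for arbitrary square integrable kernels and space-time white noise.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the stochastic Volterra integral
\begin{equation}\label{X}
X_t=\int_0^tK(t-s)u_s\,dW_s,\qquad 0\le t\le T,
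\end{equation}
where $W$ is a Brownian motion, $u$ is predictable, and the deterministic kernel $K\in L^2(0,T)$ may be singular at zero. Such integrals are the noise terms of stochastic Volterra equations and, after a space variable is added, of mild solutions to stochastic PDEs. For $K=1$ the Burkholder--Davis--Gundy (BDG) inequality says that the moments of $X^*=\sup_{t\le T}|X_t|$ are governed by the quadratic variation. For a singular kernel $X$ is not a martingale, and one has to ask what takes the place of the quadratic variation. In its most used form, the problem is to decide for which $K$ and $p$
\begin{equation}\label{BDG}
\EE (X^*)^p\le C\,\EE\int_0^T|u_s|^pds\qquad\text{for all predictable }u.
\end{equation}

\smallskip

Several sufficient conditions are available. Decreusefond \cite{Dec} obtains \eqref{BDG} for $K(t)=t^{H-1/2}$, $0<H<1/2$, when $p>1/H$, and Zhang \cite{Zha} treats general kernels by Kolmogorov's criterion. The closest result to ours is due to Pannier \cite{Pan}, who uses the factorization method of \cite{DKZ} to prove \eqref{BDG} for completely monotone $K\in L^\gamma(0,T)$, $\gamma>2$, and $p>2\gamma/(\gamma-2)$. For the heat kernel and space-time white noise on the circle, Salins \cite{Sal} proves the analogue of \eqref{BDG} for $p>6$. These conditions are strict inequalities between exponents, and they leave the critical cases undecided. Sharp results exist in special situations. For constant $u$ they follow from the theorems of Dudley \cite{Dud} and Fernique \cite{Fer} on Gaussian processes; see also \cite{BPZ,KMR}. Stopped Ornstein--Uhlenbeck processes are treated in \cite{GP,JZ}, and stopped fractional Brownian motion in \cite{NV,Yas}. Related bounds for stochastic integrals in Besov--Orlicz and supremum norms are in \cite{OV,CW}. To our knowledge, no necessary and sufficient condition for \eqref{BDG} was known, even among completely monotone kernels.

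\smallskip

We solve this problem for all nonnegative nonincreasing kernels, and for every rearrangement invariant way of measuring the integrand. Let $u^*$ be the decreasing rearrangement of the path $s\mapsto|u_s|$, and put
\begin{equation}\label{Nintro}
N_K(u)=\int_{(0,T]}\bigg(\int_0^T\frac{u^*(s)^2}{h+s}\,ds\bigg)^{1/2}d\rho(h),
\qquad \rho(h)=\big\|(K-K(h))^+\big\|_{L^2(0,T)},
\end{equation}
where $K$ is taken right-continuous and $K(T)=0$. We prove that
\[
\EE(X^*)^q\le C_q\,\EE N_K(u)^q,\qquad 0<q<\infty,
\]
with $C_q$ depending only on $q$ (Theorem \ref{tmon}). Conversely, for every nonincreasing function $f\ge0$,
\[
\sup\{\EE X^*:\ u\text{ predictable},\ u^*\le f\}\asymp N_K(f)
\]
with universal constants (Theorem \ref{tlow}), and $N_K(f)<\infty$ is the exact condition for all these integrands to give continuous paths (Theorem \ref{tcont}). For $K=1$ the functional \eqref{Nintro} is comparable to $\|u\|_{L^2}$. For $u=1$ it is an entropy integral of Dudley--Fernique type. As a consequence, for $2<p<\infty$,
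\[
\eqref{BDG}\text{ holds}\quad\Longleftrightarrow\quad\int_0^T\big(t^{-1/2}K(t)\big)^{p/(p-1)}dt<\infty
\]
(Theorem \ref{tLp}). For the fractional kernel the optimal space of integrands is the Lorentz space $L^{1/H,1}$. The lower bounds use adaptedness in an essential way: deterministic integrands with the same rearrangement can have much smaller suprema.

\smallskip

The upper bounds rest on an estimate for the averages of a stochastic convolution over sets of given measure (Theorem \ref{tav}). To prove it we split the level sets of $u$ according to their running occupation time. The estimate is a stochastic relative of the limiting embeddings of Hansson \cite{Han} and Brezis and Wainger \cite{BW}. We pass from averages to suprema by averaging over shrinking balls, a standard form of chaining (see \cite{MP,Tal}), and from first moments to all moments by the good-$\lambda$ method \cite{Bur}. This also gives an upper bound for arbitrary $L^2$ kernels in any space dimension (Theorem \ref{tgen}). For the lower bounds we let the integrand follow a sequence of trials, which are repeated after each failure. The fact that adapted choices can beat deterministic ones in a supremum norm goes back to the failure of decoupling in $c_0$, see Garling \cite{Gar}. We claim optimality only for nonincreasing kernels and for the heat kernel.

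\smallskip

Section \ref{s2} fixes the notation and contains two martingale lemmas. The estimate for averages is proved in Section \ref{s3}, and the maximal inequalities are derived from it in Section \ref{s4}. In Section \ref{s5} we construct the extremal integrands. Section \ref{s6} characterizes \eqref{BDG}. In Section \ref{s7} we work out the fractional, exponential and heat kernels.

\section{Preliminaries}\label{s2}

Let $d\ge0$ and $Z=\RR\times\RR^d$, with points $y=(s,x)$. We write $|B|$ for Lebesgue measure and $\|\cdot\|_p$ for the Lebesgue norms. The letters $c,C$ denote positive universal constants, and further dependence is shown by subscripts. The same convention applies to the two-sided comparison $\asymp$.

For a measurable real function $g$ let $m_g(\lambda)=|\{|g|>\lambda\}|$, and let $g^*$ be the right-continuous decreasing rearrangement of $|g|$. Thus $g^*\le f^*$ if and only if $m_g\le m_f$. For $h>0$ define
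\begin{equation}\label{br}
[g]_h^2=\int_0^\infty\frac{g^*(s)^2}{h+s}\,ds=\int_0^\infty2\lambda\log\Big(1+\frac{m_g(\lambda)}h\Big)d\lambda
\end{equation}
and
\[
\langle g\rangle_h=\frac1h\int_0^hg^*(s)\,ds=\sup_{h\le|B|<\infty}\frac1{|B|}\int_B|g|.
\]
As a function of $h$, $[g]_h$ is nonincreasing, while $\sqrt h\,[g]_h$ is nondecreasing and at most $\|g\|_2$. If $|g_n|\uparrow|g|$, then $[g_n]_h\uparrow[g]_h$. The functional $\langle\cdot\rangle_h$ is countably subadditive, and
\begin{equation}\label{avb}
\langle g\rangle_h\le a+\frac1h\int(|g|-a)^+\qquad\text{for all }a\ge0 .
\end{equation}

Let $(\fF_t)_{t\ge0}$ be a filtration satisfying the usual conditions, and let $W$ be an $(\fF_t)$-white noise on $\RR_+\times\RR^d$, see Walsh \cite{Wal}. For $d=0$ this is a Brownian motion. An \emph{integrand} is a real predictable field $u$, extended by zero to $s\le0$. The quantities $u^*$ and $[u]_h$ are computed for each $\omega$. Let $\Pb$ be the class of integrands that are bounded by a deterministic constant and vanish outside a deterministic bounded set. For $L\in L^2(Z)$ we put
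\[
I_Lu(z)=\int L(z-y)u(y)\,W(dy),\qquad u^r=u\one_{\{s\le r\}} .
\]
If $u\in\Pb$, then $r\mapsto I_Lu^r$ is a continuous square integrable martingale with values in $L^2(Z)$. We also use a jointly measurable version of $I_Lu^r(z)$ which is continuous in $r$, and we set
\[
\bar I_Lu(z)=\sup_{r\ge0}|I_Lu^r(z)| .
\]
By the stochastic Fubini theorem, $I_{\nu*L}u^r=\nu*I_Lu^r$ for $\nu\in L^1\cap L^2$.

\begin{lemma}\label{lexc}
Let $M$ be a continuous martingale with $M_0=0$, $M^*=\sup_r|M_r|$ and $V=\langle M\rangle_\infty$. For $a,\lambda>0$ and $b\ge0$,
\[
\EE\Big(M^*-a-\frac\lambda2V-b\Big)^+\le\frac{2e^{-\lambda b}}{\lambda a^2}\,\EE V .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $|M|=a$, so that $\PP(\sigma<\infty)\le a^{-2}\EE V$. If $M^*>a+\frac\lambda2V+x$ with $x\ge0$, then $\sigma<\infty$, and one of the two processes
\[
\exp\Big(\pm\lambda(M_r-M_\sigma)-\frac{\lambda^2}2(\langle M\rangle_r-\langle M\rangle_\sigma)\Big),\qquad r\ge\sigma,
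\]
exceeds $e^{\lambda x}$. Both are positive supermartingales starting at one. Hence this event has probability at most $2e^{-\lambda x}a^{-2}\EE V$. Integrate over $x>b$.
\end{proof}

The next lemma reduces our maximal inequalities to first moments and to integrands in $\Pb$.

\begin{lemma}\label{lext}
Let $\vartheta\neq0$ be a finite measure on $(0,\infty)$, and let $N(g)=\int[g]_h\,\vartheta(dh)$. Suppose that $K=\sum_nL_n$ in $L^2(Z)$. Suppose also that for every $u\in\Pb$ each process $r\mapsto I_{L_n}u^r$ has a version with continuous paths in $C_0(Z)$, and that
\begin{equation}\label{first}
\sum_n\EE\sup_r\|I_{L_n}u^r\|_\infty\le A\,\EE N(u).
\end{equation}
Then for every integrand with $N(u)<\infty$ a.s., the field $I_Ku$ is well defined and has a version in $C_0(Z)$, and
\[
\EE\|I_Ku\|_\infty^q\le C_{q,A}\,\EE N(u)^q,\qquad0<q<\infty .
\]
\end{lemma}

\begin{proof}
If $N$ is infinite on indicators of cubes, then by \eqref{br} it is infinite on every nonzero function, and there is nothing to prove. So we may assume that $N(u)$ is a bounded random variable for each $u\in\Pb$. For such $u$, \eqref{first} shows that $r\mapsto I_Ku^r$ is continuous in $C_0(Z)$, and that $\Xi(u)=\sup_r\|I_Ku^r\|_\infty$ satisfies $\EE\,\Xi(u)\le A\,\EE N(u)$.

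The process $N(u^r)$ is adapted, nondecreasing and left-continuous. Hence $\tau_\delta=\inf\{r:N(u^r)>\delta\}$ is a stopping time and $N(u^{\tau_\delta})\le\delta$. It follows that
\begin{equation}\label{leng}
\PP(\Xi(u)>\lambda)\le A\delta/\lambda+\PP(N(u)>\delta).
\end{equation}
Next let $\sigma=\inf\{r:\|I_Ku^r\|_\infty>\lambda\}$ and $w=u\one_{\{\sigma<s\le\tau_{\delta\lambda}\}}$. Then $N(w)\le\delta\lambda\one_{\{\sigma<\infty\}}$. On the event $\{\Xi(u)>2\lambda,\ N(u)\le\delta\lambda\}$ we have $\Xi(w)\ge\lambda$. Therefore
\[
\PP(\Xi(u)>2\lambda,\ N(u)\le\delta\lambda)\le A\delta\,\PP(\Xi(u)>\lambda).
\]
Choose $\delta=2^{-q-1}/A$, multiply by $q\lambda^{q-1}$ and integrate over $0<\lambda<R$. After absorbing the term containing $\Xi(u)$ and letting $R\to\infty$, we get $\EE\,\Xi(u)^q\le C_{q,A}\EE N(u)^q$.

Now suppose only that $N(u)<\infty$ a.s. For deterministic $g\in\Pb$, the first moment bound gives $\sqrt{2/\pi}\,\|K(z-\cdot)g\|_2\le AN(g)$. By monotone convergence this holds for every measurable $g$ supported in $\{s>0\}$. So $I_Ku(z)$ is defined for every $z$. Let $u_n=u\one_{\{|u|\le n,\,|y|\le n\}}$. Since $m_u(\lambda)<\infty$ for all $\lambda>0$, dominated convergence in \eqref{br} gives $N(u-u_n)\to0$ a.s. For $m\ge n$ we have $N(u_m-u_n)\le N(u-u_n)$. By \eqref{leng}, the sequence $I_Ku_n$ converges in probability in $C_0(Z)$. The limit is a version of $I_Ku$, and Fatou's lemma gives the moment bound.
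\end{proof}

\section{Averages of stochastic convolutions}\label{s3}

The following estimate requires no regularity of the kernel. All our upper bounds are derived from it.

\begin{theorem}\label{tav}
For $L\in L^2(Z)$, $u\in\Pb$ and $h>0$,
\[
\EE\langle\bar I_Lu\rangle_h\le124\,\|L\|_2\,\EE[u]_h .
\]
\end{theorem}

\begin{proof}
We may assume that $\|L\|_2=1$.

\emph{Step 1.} Suppose that $[u]_h\le1$ a.s., and let $\Gamma=\{\|u\|_2>0\}$. We show that
\begin{equation}\label{atom}
\EE\langle\bar I_Lu\rangle_h\le31\,\PP(\Gamma).
\end{equation}
For $k\in\ZZ$ let $E_k=\{2^k<|u|\le2^{k+1}\}$. Put $m_k(t)=|E_k\cap\{s\le t\}|$ and $m_k=|E_k|$. The process $m_k(t)$ is continuous and adapted. Integrating over $\lambda\in(2^{k-1},2^k)$ in \eqref{br}, we find
\begin{equation}\label{budget}
\sum_k4^k\log(1+m_k/h)\le4/3 .
\end{equation}
Let $s_n=h(e^{2^n}-1)$ for $n\ge0$. We split $E_k$ into the predictable sets
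\[
E_k^\circ=\{(s,x)\in E_k:m_k(s)\le s_0\},\qquad
E_{k,n}=\{(s,x)\in E_k:s_n<m_k(s)\le s_{n+1}\}.
\]
Let $u^\circ$ be the restriction of $u$ to $\bigcup_kE_k^\circ$, and let $u_{k,n}=u\one_{E_{k,n}}$.

We have $|E^\circ_k|=\min(m_k,s_0)\le(e-1)h\log(1+m_k/h)$. So \eqref{budget} gives $\|u^\circ\|_2^2\le10h\one_\Gamma$. From $(x-1)^+\le x^2/4$, Doob's inequality and It\^o's isometry we obtain
\begin{equation}\label{small}
\EE\int(\bar I_Lu^\circ-1)^+dz\le\EE\|u^\circ\|_2^2\le10h\,\PP(\Gamma).
\end{equation}

Call the pair $(k,n)$ \emph{active} if $m_k>s_n$, that is, if $2^n<\log(1+m_k/h)$. This is a random property. By \eqref{budget}, active pairs have $k\le0$, and
\begin{equation}\label{active}
\sum_{(k,n)\text{ active}}4^k2^n\le8/3 .
\end{equation}
On the event that $(k,n)$ is not active, $u_{k,n}=0$, and so $\bar I_Lu_{k,n}(z)=0$ a.s.

The martingale $r\mapsto I_Lu_{k,n}^r(z)$ has total quadratic variation
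\[
V_{k,n}(z)\le4^{k+1}\int_{E_{k,n}}L(z-y)^2dy .
\]
Since $|E_{k,n}|\le he^{2^{n+1}}\one_\Gamma$, we get $\int\EE V_{k,n}\,dz\le4^{k+1}he^{2^{n+1}}\PP(\Gamma)$. We apply Lemma \ref{lexc} with $a=2^{k-n}$, $\lambda=4^{-k}$ and $b=4^k2^{n+2}$. It gives
\[
\bar I_Lu_{k,n}(z)\le2^{k-n}+2\int_{E_{k,n}}L(z-y)^2dy+4^k2^{n+2}+R_{k,n}(z),
\]
where $R_{k,n}\ge0$ and
\[
\EE\int R_{k,n}\,dz\le8h\,4^{k+n}e^{-2^{n+1}}\PP(\Gamma).
\]
Let $R=\sum_{k\le0,\,n\ge0}R_{k,n}$. Summing the last bound gives $\EE\int R\,dz\le3h\,\PP(\Gamma)$.

Now sum the pointwise bound over the active pairs. The first terms contribute at most $4$. The second terms contribute at most $2$, because the sets $E_{k,n}$ are disjoint and $\|L\|_2=1$. The third terms contribute at most $32/3$, by \eqref{active}. Thus, almost surely and for almost every $z$,
\[
\bar I_Lu\le\bar I_Lu^\circ+\sum_{k,n}\bar I_Lu_{k,n}\le18+(\bar I_Lu^\circ-1)^++R .
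\]
Outside $\Gamma$ the left side vanishes. Now \eqref{atom} follows from \eqref{avb} and \eqref{small}.

\emph{Step 2.} For general $u\in\Pb$ let $\tau_i=\inf\{r:[u^r]_h>2^i\}$ and $u_i=u\one_{\{\tau_i<s\le\tau_{i+1}\}}$, $i\in\ZZ$. Then $u=\sum_iu_i$ almost everywhere and $[u_i]_h\le2^{i+1}$. Moreover, $u_i=0$ unless $[u]_h>2^i$. Applying Step 1 to $2^{-i-1}u_i$, we conclude that
\[
\EE\langle\bar I_Lu\rangle_h\le31\sum_i2^{i+1}\PP([u]_h>2^i)\le124\,\EE[u]_h .\qedhere
\]
\end{proof}

\section{Maximal inequalities}\label{s4}

We begin with an arbitrary kernel $K\in L^2(Z)$ with $\kappa=\|K\|_2>0$. For $0<\eps\le\kappa$ let
\[
B(\eps)=\{a\in Z:\|K(\cdot+a)-K\|_2\le\eps\},\qquad v(\eps)=|B(\eps)| .
\]
The distance in this definition is continuous in $a$ and tends to $\sqrt2\kappa$ at infinity. Hence $0<v(\eps)<\infty$.

\begin{theorem}\label{tgen}
Let $D_K(u)=\int_0^\kappa[u]_{v(\eps)}\,d\eps$. If $D_K(u)<\infty$ a.s., then $I_Ku$ has a version in $C_0(Z)$, and
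\[
\EE\sup_{z\in Z}|I_Ku(z)|^q\le C_q\,\EE D_K(u)^q,\qquad0<q<\infty .
\]
\end{theorem}

\begin{proof}
Let $\eps_n=2^{-n}\kappa$ and $v_n=v(\eps_n)$. Let $\nu_n$ be the uniform probability density on $B(\eps_n)$, and put $K_n=\nu_n*K$. Then $\|K-K_n\|_2\le\eps_n$, and
\[
K=\nu_0*K+\sum_{n\ge0}\big(\nu_{n+1}*(K-K_n)-\nu_n*(K-K_{n+1})\big)
\]
in $L^2(Z)$, because the $n$th summand equals $K_{n+1}-K_n$.

Convolution with $\nu_n$ maps $L^2(Z)$ continuously into $C_0(Z)$, and $\|\nu_n*g\|_\infty\le\langle g\rangle_{v_n}$. So for $u\in\Pb$ and $L\in L^2(Z)$ the process $r\mapsto I_{\nu_n*L}u^r$ is continuous in $C_0(Z)$. By Theorem \ref{tav},
\[
\EE\sup_r\|I_{\nu_n*L}u^r\|_\infty\le124\|L\|_2\,\EE[u]_{v_n}.
\]
Finally,
\[
\kappa[u]_{v_0}+\sum_{n\ge0}\big(\eps_n[u]_{v_{n+1}}+\eps_{n+1}[u]_{v_n}\big)\le\frac52\sum_{n\ge0}\eps_n[u]_{v_n}\le5D_K(u).
\]
Thus Lemma \ref{lext} applies.
\end{proof}

If $u$ is the indicator of a unit cube, then $D_K(u)=\int_0^\kappa\sqrt{\log(1+1/v(\eps))}\,d\eps$, which is the Dudley--Fernique integral. For other integrands $D_K$ can be too large when $K$ has jumps. In the rest of this section we obtain the exact functional under the following hypothesis.

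\medskip

\noindent{\bf (H)} $d=0$ and $0<T<\infty$. The kernel $K\in L^2(\RR)$ is nonzero and vanishes outside $(0,T)$. On $(0,\infty)$ it is nonincreasing and right-continuous. Integrands vanish outside $[0,T]$.

\medskip

Under (H) we write $X=I_Ku$, and $X^*$ denotes the supremum of $|X_t|$ over the rational $t\in[0,T]$. If $u\in\Pb$, then $X$ is continuous in mean square, so $|X_t|\le X^*$ a.s.\ for every $t\in[0,T]$.

Let $\mu$ be the measure on $(0,T]$ with $K(t)=\mu((t,T])$. Let $\rho$ and $N_K$ be as in \eqref{Nintro}. The function $\rho$ is nondecreasing and right-continuous, with $\rho(0+)=0$ and $\rho(T)=\kappa=\|K\|_2$. For $0<\eps\le\kappa$ put $\ell(\eps)=\min\{h>0:\rho(h)\ge\eps\}$. Then
\begin{equation}\label{Nell}
N_K(u)=\int_{(0,T]}[u]_h\,d\rho(h)=\int_0^\kappa[u]_{\ell(\eps)}\,d\eps .
\end{equation}
The map $y\mapsto\|(K-y)^+\|_2$ is continuous on $[0,\infty)$, and strictly decreasing as long as it is positive. So there is a unique $y(\eps)\ge0$ such that $K^\eps=(K-y(\eps))^+$ has norm $\eps$.

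\begin{lemma}\label{lker}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] $\{K>y(\eps)\}=(0,\ell(\eps))$. In particular $K(\ell(\eps))\le y(\eps)$.
\item[(ii)] For $0<\eps'<\eps\le\kappa$, the function $G=K^\eps-K^{\eps'}$ is nonnegative and nonincreasing on $(0,\infty)$. It satisfies $\|G\|_2\le\eps$ and $\|G\|_\infty\le\eps/\sqrt{\ell(\eps')}$.
\item[(iii)] $d\rho(h)\le\sqrt h\,\mu(dh)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h>0$ we have $\rho(h)\ge\eps$ if and only if $K(h)\le y(\eps)$. This gives (i). Next, $G=\min(K^\eps,y(\eps')-y(\eps))$. By (i), $G$ equals its maximum on $(0,\ell(\eps'))$, which gives (ii). For $0<h<h'\le T$, the function $(K-K(h'))^+-(K-K(h))^+$ vanishes outside $(0,h')$ and is bounded by $K(h)-K(h')$. Hence $\rho(h')-\rho(h)\le\sqrt{h'}\,\mu((h,h'])$, and (iii) follows by refining partitions.
\end{proof}

\begin{theorem}\label{tmon}
Assume {\rm(H)}. If $N_K(u)<\infty$ a.s., then $X$ is well defined and has a continuous version, and
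\[
\EE(X^*)^q\le C_q\,\EE N_K(u)^q,\qquad0<q<\infty .
\]
\end{theorem}

\begin{proof}
Let $u\in\Pb$. Put $M_t=\int_0^tu\,dW$ for $t\ge0$ and $M_t=0$ for $t<0$. Let $\omega(h)=\sup_{|t-s|\le h}|M_t-M_s|$.

For $L=\one_{(0,2h)}$ we have $I_Lu^r(z)=M_{z\wedge r}-M_{(z-2h)\wedge r}$. If $0\le s<t\le s+h$ and $z\in[t,t+h]$, it follows that $M_t-M_s=I_Lu^t(z)-I_Lu^s(z)$. Averaging over these $z$ gives $\omega(h)\le2\langle\bar I_Lu\rangle_h$. So by Theorem \ref{tav},
\begin{equation}\label{mod}
\EE\,\omega(h)\le C\sqrt h\,\EE[u]_h .
\end{equation}

Let $\eps_n=2^{-n}\kappa$ and $G_n=K^{\eps_n}-K^{\eps_{n+1}}$, so that $K=\sum_{n\ge0}G_n$ in $L^2$. For $t>0$ write $G_n(t)=\mu_n((t,T])$, where the measure $\mu_n$ has mass $\|G_n\|_\infty$. Then
\[
I_{G_n}u^r(t)=\int\big(M_{t\wedge r}-M_{(t-a)\wedge r}\big)\mu_n(da).
\]
This is continuous in $r$ with values in $C_0(\RR)$. Its increments in $t$ over distances at most $h$ are bounded by $2\|G_n\|_\infty\omega(h)$. Comparing the value at $t$ with the average over $[t,t+h]$, we get
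\[
\sup_r\|I_{G_n}u^r\|_\infty\le\langle\bar I_{G_n}u\rangle_h+2\|G_n\|_\infty\,\omega(h).
\]
Take $h=\ell(\eps_{n+1})$. By Theorem \ref{tav}, \eqref{mod} and Lemma \ref{lker}(ii), the expectation of the right side is at most $C\eps_n\EE[u]_{\ell(\eps_{n+1})}$. Moreover,
\[
\eps_n[u]_{\ell(\eps_{n+1})}\le4\int_{\eps_{n+2}}^{\eps_{n+1}}[u]_{\ell(\eps)}\,d\eps .
\]
Sum over $n$, use \eqref{Nell}, and apply Lemma \ref{lext}.
\end{proof}

\section{Optimality and the criterion for continuity}\label{s5}

We now construct integrands for which Theorem \ref{tmon} is sharp. The construction is first described for any $d\ge0$, since we shall also use it for the heat kernel. Fix $K\in L^2(Z)$ and $T>0$.

\begin{definition}
A \emph{scheme} is a finite ordered family of \emph{stages}. Stage $n$ consists of points $0=t_{n,0}<\dots<t_{n,J_n}=h_n$ and of functions $a_{n,i}$, $e_{n,i}$ on the strips $S_{n,i}=(t_{n,i-1},t_{n,i})\times\RR^d$, $1\le i\le J_n$. Here $a_{n,i}\ge0$ is bounded with bounded support, and $\|e_{n,i}\|_2=1$. We put
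\[
D_n=\sum_{i=1}^{J_n}2^i(t_{n,i}-t_{n,i-1}),\qquad
\varphi_{n,i}(R)=\int_{S_{n,i}}K(R+s,x)\,a_{n,i}(s,x)\,e_{n,i}(s,x)\,ds\,dx .
\]
\end{definition}

\begin{lemma}\label{ltrial}
Suppose that each $\varphi_{n,i}$ is nonnegative and nonincreasing on $[-t_{n,i-1},\infty)$, and that
\begin{equation}\label{timing}
\sum_nD_n\le T/8,\qquad\delta_n\ge2\sum_{m>n}D_m
\end{equation}
for some numbers $\delta_n$. Then there are a finite set $\Theta\subset[0,T]$ and an integrand $u\in\Pb$, adapted to the filtration of $W$ and vanishing for $s>T$, such that
\begin{gather}
m_u\le\sum_{n,i}2^im_{a_{n,i}},\label{cost}\\
\EE\max_{t\in\Theta}|I_Ku(t,0)|\ge\frac1{26}\sum_{n,i}\gamma_{n,i},\label{gain}
\end{gather}
where $\gamma_{n,i}=\big(\varphi_{n,i}(\delta_n)-\varphi_{n,i}(h_n-t_{n,i-1})\big)^+$.
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.} Starting at time zero, we run consecutive trials. A trial of type $(n,i)$ lasts for the time $t_{n,i}-t_{n,i-1}$. If it ends at time $\theta$, we put $\hat\theta=\theta+t_{n,i-1}$ and
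\[
g=\int e_{n,i}(\hat\theta-s,-x)\,W(ds,dx),
\]
where the integral extends over the duration of the trial. The trial succeeds if $g>0$, and fails otherwise.

Stage $n$ begins with type $(n,J_n)$. After a success of type $(n,i)$ we continue with $(n,i-1)$, or with the next stage if $i=1$. After a failure we return to $(n,J_n)$. Let $\tau$ be the time at which the last stage is completed.

The first $2^i$ trials of type $(n,i)$ are called \emph{charged}. During a charged trial we put $u(s,x)=a_{n,i}(\hat\theta-s,-x)$. At all other times, and after $\tau\wedge T$, we put $u=0$. This integrand is predictable and satisfies \eqref{cost}.

The signs $\eta_1,\eta_2,\dots$ of the successive variables $g$ are independent and uniform on $\{\pm1\}$. A trial of type $(n,i)$ leads to the completion of stage $n$ without a further failure with probability $2^{-i}$. Otherwise the type $(n,i)$ occurs again. So the number $Q_{n,i}$ of trials of this type is geometric with mean $2^i$, and stage $n$ has mean duration $D_n$. Therefore
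\[
\PP(Q_{n,i}\ge2^i)=(1-2^{-i})^{2^i-1}\ge1/e,\qquad\PP(\tau>T/2)\le1/4 .
\]
Since $1/e-1/4>1/10$, the expected number of charged trials of type $(n,i)$ that end by time $T/2$ is at least $2^i/10$.

\emph{Step 2: the mean of the stopped convolution.} There are only finitely many sequences of signs for which $\tau\le T$. Let $\Theta$ be the set of the corresponding values of $\tau$, and fix one such sequence. It determines deterministic time intervals, independent standard Gaussian variables $g_j$ on these intervals, and a deterministic integrand $\tilde u$. The sequence occurs exactly when $\eta_jg_j>0$ for all $j$. On that event $u=\tilde u$, so by locality of the stochastic integral $I_Ku(\tau,0)$ equals the Wiener integral $I_K\tilde u(\tau,0)$.

The covariance of this Wiener integral with $g_j$ is zero if trial $j$ is not charged. Otherwise it is $\varphi_j(\tau-\hat\theta_j)$, where $\varphi_j$ is the function belonging to the type of trial $j$. Conditioning on the variables $g_j$ and summing over the sequences of signs, we obtain
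\begin{equation}\label{mean}
\EE\big[I_Ku(\tau,0)\one_{\{\tau\le T\}}\big]=\sqrt{\frac2\pi}\;\EE\sum_{j\text{ charged}}\eta_j\,\varphi_j(\tau-\hat\theta_j)\one_{\{\tau\le T\}} .
\end{equation}

\emph{Step 3: the contribution of one trial.} Condition on $\eta_1,\dots,\eta_{j-1}$. This determines the type $(n,i)$ of trial $j$, its end $\theta$, and whether it is charged. Suppose that it is. Let $R$ have the law of the time remaining after a success.

After a failure, the types $(n,J_n),\dots,(n,i)$ must all be passed again. So the remaining time has the law of $R+R'$, where $R'\ge h_n-t_{n,i-1}$. The function
\[
\psi(r)=\varphi_{n,i}(r-t_{n,i-1})\one_{\{\theta+r\le T\}},\qquad r\ge0,
\]
is nonincreasing. Hence the conditional expectation of the $j$th summand in \eqref{mean} is
\[
\tfrac12\,\EE[\psi(R)-\psi(R+R')],
\]
and the difference inside this expectation is nonnegative.

Consider the event that the remaining $i-1$ trials of the stage succeed at once, and that the later stages take a total time of at most $2\sum_{m>n}D_m$. By independence and Markov's inequality it has probability at least $2^{-(i-1)}\cdot\frac12=2^{-i}$. On this event $0\le R-t_{n,i-1}\le\delta_n$. Also $R\le T/4$, by \eqref{timing} and $h_n\le D_n$. So if $\theta\le T/2$, then $\psi(R)-\psi(R+R')\ge\gamma_{n,i}$ on this event.

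Together with Step 1, this shows that \eqref{mean} is at least
\[
\sqrt{\frac2\pi}\sum_{n,i}\frac{2^i}{10}\cdot\frac{2^{-i}}2\,\gamma_{n,i}\ge\frac1{26}\sum_{n,i}\gamma_{n,i}.\qedhere
\]
\end{proof}

Now assume (H). For a given stage let
\begin{equation}\label{kn}
k_n(s)=(K(s+\delta_n)-K(h_n))^+,\qquad s>0 .
\end{equation}
We always choose $e_{n,i}$ to be the normalization of $k_na_{n,i}$. If this product vanishes, we take any nonnegative unit vector. Then $\varphi_{n,i}$ is nonnegative and nonincreasing. Since $K(h_n-t_{n,i-1}+s)\le K(h_n)$ for $s\in S_{n,i}$, we have
\begin{equation}\label{gainH}
\gamma_{n,i}\ge\|k_na_{n,i}\|_{L^2(S_{n,i})} .
\end{equation}

In what follows $f:(0,T)\to[0,\infty)$ is nonincreasing and right-continuous, and is extended by zero. We write
\[
F(t)=\Big(\int_0^tf^2\Big)^{1/2},\qquad\Lambda_K(f)=\sup\{\EE X^*:u\in\Pb,\ u^*\le f\text{ a.s.}\}.
\]

\begin{theorem}\label{tlow}
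Assume {\rm(H)}. For every such $f$,
\[
c\,N_K(f)\le\Lambda_K(f)\le C\,N_K(f).
\]
Moreover,
\begin{equation}\label{Fmu}
\|Kf\|_2+\int_{(0,T]}F\,d\mu\le C\,\Lambda_K(f).
\end{equation}
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{tmon}. For the lower bounds we may assume, by monotone convergence, that $f$ is bounded and nonzero. Write $\Lambda=\Lambda_K(f)$. The deterministic integrand $u_s=f(T-s)$ shows that $\Lambda\ge\sqrt{2/\pi}\,\|Kf\|_2$.

\emph{Step 1: proof of \eqref{Fmu}.} Let $r_0=T$. For $n\ge1$ let $r_n$ be the smallest solution of $F(r_n)=2^{-n}F(T)$. Since $F^2$ is concave, $r_{n+1}\le r_n/4$. We have
\[
\int F\,d\mu\le\sum_{n\ge0}b_n,\qquad b_n=F(r_n)\big(K(r_{n+1})-K(r_n)\big).
\]
Each term satisfies $b_n\le2F(r_{n+1})K(r_{n+1})\le2\|Kf\|_2\le C\Lambda$. So it suffices to bound the sum of $b_n$ over finitely many indices $n\ge3$ from one residue class modulo $3$.

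For each of these indices define a stage by
\[
J_n=1,\qquad h_n=r_n,\qquad\delta_n=r_{n+1}/2,\qquad a_{n,1}(s)=f(2s)\one_{(r_{n+2},r_{n+1})}(2s).
\]
Then $D_n=2r_n$. Condition \eqref{timing} holds, because $r_3\le T/64$ and $r_{n+3}\le r_{n+1}/16$. The intervals $(r_{n+2},r_{n+1})$ are disjoint, so $\sum_n2m_{a_{n,1}}\le m_f$. Hence the integrand of Lemma \ref{ltrial} satisfies $u^*\le f$.

On the support of $a_{n,1}$ we have $k_n\ge K(r_{n+1})-K(r_n)$. Also $\|a_{n,1}\|_2^2=\frac3{32}F(r_n)^2$. By \eqref{gain} and \eqref{gainH}, $\Lambda\ge c\sum b_n$. This proves \eqref{Fmu}.

\emph{Step 2: splitting of $N_K(f)$.} Let $P(a,b)=(\int_a^bf(s)^2ds/s)^{1/2}$ for $0<a\le b$. Then $[f]_h\le h^{-1/2}F(h)+P(h,T)$. So $N_K(f)\le N_1+N_2$, where
\[
N_1=\int_0^\kappa\frac{F(\ell(\eps))}{\sqrt{\ell(\eps)}}\,d\eps,\qquad N_2=\int_0^\kappa P(\ell(\eps),T)\,d\eps .
\]
By Lemma \ref{lker}(iii) and Step 1, $N_1\le\int F\,d\mu\le C\Lambda$.

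From now on let $\eps_n=4^{-n}\kappa$ and $h_n=\ell(\eps_n)$ for $n\ge0$, and let $h_{-1}=T$. Since $P(h_n,T)\le\sum_{m=0}^nP(h_m,h_{m-1})$,
\[
N_2\le3\sum_{n\ge1}\eps_nP(h_n,T)\le4\sum_{n\ge0}\eps_nP(h_n,h_{n-1}).
\]
Let $j_n$ be the largest integer $j\ge0$ with $4^{j+3}h_n\le h_{n-1}$, and put $j_n=0$ if there is none. Define
\[
\sigma_{n,i}=f(4^ih_n),\qquad p_n=\Big(\sum_{i=1}^{j_n}\sigma_{n,i}^2\Big)^{1/2}.
\]
As $h_{n-1}<4^{j_n+4}h_n$, we get
\[
P(h_n,h_{n-1})^2\le(\log4)\sum_{i=0}^{j_n+3}f(4^ih_n)^2\le(\log4)\big(p_n^2+4f(h_n)^2\big).
\]
For $\eps\le\eps_n$ the integrand of $N_1$ is at least $f(h_n)$. Hence $\sum_n\eps_nf(h_n)\le\frac43N_1$. It remains to prove that
\begin{equation}\label{goal}
\sum_n\eps_np_n\le C\Lambda .
\end{equation}
It suffices to do this for a finite set of indices of the same parity, all with $p_n>0$. In particular $j_n\ge1$ for these indices.

\emph{Step 3: proof of \eqref{goal}.} Let $\delta_n=h_{n+1}/16$, and define $k_n$ by \eqref{kn}. This function vanishes on $[h_n,\infty)$. By Lemma \ref{lker}(i), $k_n\ge K^{\eps_n}(\cdot+\delta_n)$. By Lemma \ref{lker}(ii),
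\[
\|K^{\eps_n}\|_{L^2(0,\delta_n)}\le\|K^{\eps_{n+1}}\|_2+\eps_n\sqrt{\delta_n/h_{n+1}}=\eps_n/2 .
\]
Therefore $\|k_n\|_2\ge\eps_n/2$.

Let $J_n$ be the largest $i\le j_n$ with $\sigma_{n,i}>0$. Divide $(0,h_n)$ into consecutive intervals $S_{n,1},\dots,S_{n,J_n}$ such that
\[
\|k_n\|_{L^2(S_{n,i})}=\|k_n\|_2\,\sigma_{n,i}/p_n ,
\]
and put $a_{n,i}=\sigma_{n,i}$ on $S_{n,i}$. By \eqref{gainH},
\[
\sum_i\gamma_{n,i}\ge\|k_n\|_2\,p_n\ge\eps_np_n/2 .
\]

We check \eqref{timing}. For the indices in our set, $D_m\le2^{j_m}h_m\le h_{m-1}/128$ and $h_m\le h_{m-1}/256$. Hence $\sum_{m\ge m_0}D_m\le h_{m_0-1}/64$ for every $m_0\ge0$. Taking $m_0=0$ gives the first condition in \eqref{timing}. Taking $m_0=n+2$ gives the second, since the indices have the same parity.

Finally, the intervals $(4^{i-1}h_n,4^ih_n]$, $1\le i\le J_n$, lie in $(h_n,h_{n-1}]$. So they are pairwise disjoint as $n$ and $i$ vary. On such an interval $f\ge\sigma_{n,i}$, and its length is $3\cdot4^{i-1}h_n\ge2^i|S_{n,i}|$. Thus $\sum_{n,i}2^im_{a_{n,i}}\le m_f$, and the integrand of Lemma \ref{ltrial} satisfies $u^*\le f$. Now \eqref{gain} gives \eqref{goal}.
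\end{proof}

\begin{remark}
Let $\mathcal N$ be any monotone functional of $u^*$ such that $\EE(X^*)^q\le\EE\,\mathcal N(u^*)^q$ for some $q\ge1$ and all $u\in\Pb$. Theorem \ref{tlow} gives $N_K\le C\mathcal N$. In this sense $N_K$ is the smallest possible right side of a rearrangement invariant BDG inequality.
\end{remark}

By the Hardy--Littlewood rearrangement inequality, the condition $Kf\in L^2$ ensures that $X_t$ exists whenever $u^*\le f$. The next theorem decides when the paths are continuous.

\begin{theorem}\label{tcont}
Assume {\rm(H)} and $Kf\in L^2$. If $N_K(f)<\infty$, then $X$ has a continuous version for every integrand with $u^*\le f$. If $N_K(f)=\infty$, then there is an integrand with $u^*\le f$ such that $X^*=\infty$ almost surely.
\end{theorem}

\begin{proof}
The first statement is contained in Theorem \ref{tmon}. Suppose that $N_K(f)=\infty$.

\emph{Case 1: $N_K(\one_{(0,T)})=\infty$.} By Theorems \ref{tlow} and \ref{tgen},
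\[
\int_0^\kappa\sqrt{\log(1+T/v(\eps))}\,d\eps=\infty .
\]
Extend $W$ to a two-sided Brownian motion. The stationary Gaussian process $\xi_t=\int_\RR K(t-s)\,dW_s$ has canonical distance $\|K(\cdot+a)-K\|_2$. Fernique's theorem \cite{Fer} (see also \cite{MP}) says that divergence of the above integral makes $\xi$ almost surely unbounded on every interval. Choose $b\in(0,T)$ with $f(b)>0$, and let $u=f(b)\one_{(0,b)}$. For $t\in[b/2,b]$,
\[
X_t/f(b)=\xi_t-\int_{(b/2,T]}\big(W_0-W_{(t-a)\wedge0}\big)\mu(da).
\]
The last term is continuous in $t$, so $X^*=\infty$ a.s.

\emph{Case 2: $N_K(\one_{(0,T)})<\infty$.} Then $N_K$ is finite on bounded functions. For bounded nonzero $f_0$, Theorems \ref{tmon} (with $q=2$) and \ref{tlow} and the Paley--Zygmund inequality provide an integrand $u\in\Pb$ with
\begin{equation}\label{PZ}
u^*\le f_0,\qquad\PP(X^*\ge c\,N_K(f_0))\ge c .
\end{equation}
It can be taken adapted to the filtration of $W$.

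Fix $b\in(0,T]$, and let $K'=K\one_{(0,b/2)}$, regarded as a kernel with horizon $b/2$. The functions $\rho$ of $K$ and $K'$ agree on $(0,b/2)$. Since $Kf\in L^2$ and $K\ne0$, we have $f\in L^2$. Therefore $[f]_h$ is bounded for $h\ge b/2$, and $[f]_h^2\le[f\one_{(0,b/2)}]_h^2+2\|f\|_2^2/b$ for all $h$. It follows that $N_{K'}(f\one_{(0,b/2)})=\infty$. The functions $f_a=f(a+\cdot)\one_{(0,b/2)}$ are bounded. By monotone convergence, the finite numbers $N_{K'}(f_a)$ tend to infinity as $a\downarrow0$.

We now choose $T=b_1>b_2>\dots$ inductively. Given $b_n$, apply \eqref{PZ} to $K'$ and $f_a$, with $b=b_n$ and with the Brownian motion started at time $b_n/2$. Take $a=b_{n+1}<b_n/4$ small enough. We obtain an integrand $u_n\in\Pb$, supported in $[b_n/2,b_n]$, such that $X^n=I_Ku_n$ satisfies
\[
\PP((X^n)^*\ge n)\ge c,\qquad m_{u_n}(\lambda)\le|\{s\in(b_{n+1},b_n):f(s)>\lambda\}| .
\]
Multiply $u_n$ by the sign of $W_{b_n/2}-W_{b_n/4}$. The processes $X^n$ are then symmetric. They are continuous by Theorem \ref{tmon}, and they are independent because the intervals $(b_n/4,b_n)$ are disjoint.

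The integrand $u=\sum_nu_n$ satisfies $u^*\le f$, and $X_t=\sum_nX^n_t$ in $L^2(\Omega)$. The processes $X$ and $X-2X^n$ have the same law. Hence $\PP(X^*\ge n)\ge\frac12\PP((X^n)^*\ge n)\ge c/2$ for every $n$, and so $\PP(X^*=\infty)>0$. This event is a tail event of the sequence $(X^n)$, so it has probability one.
\end{proof}

\section{The BDG inequality for $L^p$ integrands}\label{s6}

We first record a convenient upper bound for $N_K$ under (H). Put $\Phi(h)=\sqrt h\,[u]_h$. For $t\le h$ we have $\Phi(t)\ge\sqrt{t/h}\,\Phi(h)$, and therefore $\Phi(h)\le\frac12\int_0^h\Phi(t)\,dt/t$. By Lemma \ref{lker}(iii) and Fubini's theorem,
\begin{equation}\label{simple}
N_K(u)\le\int_{(0,T]}\sqrt h\,[u]_h\,\mu(dh)\le\frac12\int_0^T\frac{K(t)}{\sqrt t}\,[u]_t\,dt .
\end{equation}

\begin{theorem}\label{tLp}
Assume {\rm(H)}, and let $2\le p<\infty$ and $1\le q<\infty$. Let $A_{p,q}(K)\in(0,\infty]$ be the best constant $A$ in
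\[
\big(\EE(X^*)^q\big)^{1/q}\le A\,\big(\EE\|u\|_p^q\big)^{1/q}.
\]
Then $A_{2,q}(K)\asymp_qK(0+)$. For $p>2$ and $p'=p/(p-1)$,
\[
c\,\sqrt{1-2/p}\;\|t^{-1/2}K\|_{p'}\le A_{p,q}(K)\le\frac{C_q}{\sqrt{\sin(2\pi/p)}}\,\|t^{-1/2}K\|_{p'} .
\]
In particular, for $p>2$ the inequality \eqref{BDG} holds if and only if $t^{-1/2}K(t)\in L^{p'}(0,T)$.
\end{theorem}

\begin{proof}
Write $A=A_{p,q}(K)$. Since $q\ge1$, we have $\Lambda_K(f)\le A\|f\|_p$ for every $f$.

Let $p=2$. The first inequality in \eqref{simple} gives $N_K(u)\le K(0+)\|u\|_2$, and Theorem \ref{tmon} yields the upper bound. For the lower bound use \eqref{Fmu} with $f=\one_{(0,a)}$, and let $a\downarrow0$.

Let $p>2$ and $\bar K(t)=t^{-1/2}K(t)$. By Hilbert's inequality \cite{HLP}, the operator $g\mapsto\int_0^\infty g(s)(t+s)^{-1}ds$ has norm $\pi/\sin(2\pi/p)$ on $L^{p/2}(0,\infty)$. Thus
\[
\Big(\int_0^\infty[u]_t^p\,dt\Big)^{2/p}\le\frac\pi{\sin(2\pi/p)}\,\|u\|_p^2 .
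\]
The upper bound follows from \eqref{simple}, H\"older's inequality and Theorem \ref{tmon}.

For the lower bound take $f=(\bar K\wedge n)^{1/(p-1)}$, and let $f^\#(t)=F(t)/\sqrt t$. Since $F'=f^2/(2F)$ and $\bar K\ge f^{p-1}$,
\[
\int F\,d\mu=\int_0^TKF'\,dt\ge\frac12\int_0^T\frac{f^{p+1}}{f^\#}\,dt\ge\frac{\|f\|_p^{p+1}}{2\|f^\#\|_p}.
\]
The last step is H\"older's inequality with exponents $(p+1)/p$ and $p+1$. Hardy's inequality on $L^{p/2}$ gives $\|f^\#\|_p\le(1-2/p)^{-1/2}\|f\|_p$. By \eqref{Fmu},
\[
A\ge c\sqrt{1-2/p}\,\|f\|_p^{p-1}=c\sqrt{1-2/p}\,\|\bar K\wedge n\|_{p'} .
\]
Let $n\to\infty$.
\end{proof}

\begin{remark}
If $K\in L^\gamma$ with $\gamma>2$ and $p>2\gamma/(\gamma-2)$, H\"older's inequality gives $\|t^{-1/2}K\|_{p'}\le C_{p,\gamma,T}\|K\|_\gamma$. So Theorem \ref{tLp} contains the inequality of \cite[Theorem 2.2]{Pan} for scalar kernels, and it does not require complete monotonicity.

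It also decides the critical cases. Let $K(t)=t^{H-1/2}(\log(1/t))^{-b}$ with $0<H<1/2$ and $b\ge0$, and take $T$ so small that $K$ is decreasing. Then \eqref{BDG} holds with $p=1/H$ if and only if $b>1-H$. The same estimate for $\sup_t\EE|X_t|^p$ already holds when $b>1/2-H$, since then $K\in L^{2p/(p-2)}$.
\end{remark}

\section{Examples}\label{s7}

For $0<H<1/2$ we use the Lorentz norm $\|g\|_{1/H,1}=\int_0^\infty g^*(s)s^{H-1}ds$. A nonincreasing function $g\ge0$ on $(0,\infty)$ is a mixture of indicators of intervals $(0,a)$. Minkowski's inequality therefore gives $\|g\|_2\le\frac12\int_0^\infty g(s)s^{-1/2}ds$. Apply this to $g(s)=u^*(s)(t+s)^{-1/2}$ and integrate against $t^{H-1}dt$. With $\mathrm B$ the Beta function, we get
\begin{equation}\label{beta}
\int_0^\infty[u]_t\,t^{H-1}dt\le\tfrac12\,\mathrm B(H,\tfrac12-H)\,\|u\|_{1/H,1}.
\end{equation}
In the estimates below the constants do not depend on $T$.

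\subsection*{The fractional kernel}
Let $K(t)=t^{H-1/2}$ on $(0,T)$. By \eqref{simple} and \eqref{beta}, $N_K(u)\le C_H\|u\|_{1/H,1}$. Conversely, $F(t)\ge\sqrt t\,f(t)$ gives $\int F\,d\mu\ge(\frac12-H)\|f\|_{1/H,1}$. By Theorem \ref{tlow}, $N_K(f)\asymp_H\|f\|_{1/H,1}$. Hence
\[
\EE\sup_{t\le T}\bigg|\int_0^t(t-s)^{H-1/2}u_s\,dW_s\bigg|^q\le C_{H,q}\,\EE\|u\|_{1/H,1}^q,\qquad0<q<\infty ,
\]
and no smaller rearrangement invariant norm can be used. For $f\in L^{1/H,2}$ we have $Kf\in L^2$. If in addition $f\notin L^{1/H,1}$, then Theorem \ref{tcont} gives an integrand with $u^*\le f$ for which every $X_t$ is square integrable but the paths are almost surely unbounded.

\subsection*{The exponential kernel}
Let $K(t)=e^{-t}$ on $(0,T)$, with $T\ge1$. We have $N_K(u)\ge\rho(1)[u]_1\ge c[u]_1$. On the other hand $\sqrt h\,[u]_h\le(1\vee\sqrt h)[u]_1$, so \eqref{simple} gives $N_K(u)\le2[u]_1$. Thus the solution of $dX=-X\,dt+u\,dW$, $X_0=0$, satisfies the optimal bound
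\[
\EE(X^*)^q\le C_q\,\EE\bigg(\int_0^T\frac{u^*(s)^2}{1+s}\,ds\bigg)^{q/2},\qquad0<q<\infty .
\]
For $u=\one_{[0,\tau]}$, with $\tau\le T$ a stopping time, the integral equals $\log(1+\tau)$. This special case is the upper bound of \cite{GP,JZ}.

\subsection*{Adapted and deterministic integrands}
Let $K=\one_{(0,1)}$ and $T\ge1$. Then $\rho=\one_{[1,\infty)}$ and $N_K(u)=[u]_1$. For $f(s)=(\log(e+s))^{-1/2}$ on $(0,T)$, Theorem \ref{tlow} shows that $\Lambda_K(f)$ grows like $\sqrt{\log\log T}$.

If $u$ is deterministic and $u^*\le f$, however, then $\EE X^*\le C$. Indeed, the $j$th largest of the numbers $\int_{i-1}^iu^2$ is at most $j^{-1}\int_0^jf^2\le C/\log(e+j)$. Moreover $X^*\le3\max_i\sup_{i-1\le t\le i}|\int_{i-1}^tu\,dW|$. The Gaussian maximal inequality and a union bound give $\PP(X^*>x)\le C\sum_{j\ge1}(e+j)^{-cx^2}$, which proves the claim.

\subsection*{The heat kernel}
Let $d=1$ and $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}\one_{\{t>0\}}$. It is standard that the translate of $G$ by $(t,x)$ differs from $G$ by at most $C(|t|^{1/4}+|x|^{1/2})$ in $L^2(\RR^2)$, see \cite{Wal}. By the semigroup property, $G\one_{\{t>T\}}$ is an average of translates of $G$. So the same bound holds for $K=G\one_{\{t\le T\}}$, with twice the constant. Hence $v(\eps)\ge c\eps^6$, and \eqref{beta} with $H=1/6$ gives $D_K(u)\le C\|u\|_{6,1}$. Theorem \ref{tgen} and the limit $T\to\infty$ yield
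\begin{equation}\label{heat}
\EE\sup_{t\ge0,\,x\in\RR}\bigg|\int_0^t\!\!\int_\RR G(t-s,x-y)u(s,y)\,W(ds,dy)\bigg|^q\le C_q\,\EE\|u\|_{6,1}^q
\end{equation}
for $0<q<\infty$. This is the endpoint, on the line, of the estimate with $p>6$ in \cite{Sal}.

The norm in \eqref{heat} is optimal. Let $f\ge0$ be nonincreasing on $(0,\infty)$. For finitely many $n\in\ZZ$ define stages by $J_n=1$, $h_n=16^{-n}$, $\delta_n=h_n/2$ and
\[
U_n=(0,h_n)\times(-4^{-n}/8,4^{-n}/8),\qquad a_{n,1}=f(64^{-n})\one_{U_n},\qquad e_{n,1}=|U_n|^{-1/2}\one_{U_n}.
\]
For large $T$, condition \eqref{timing} holds. Since $2|U_n|\le64^{-n}-64^{-n-1}$, \eqref{cost} gives $u^*\le f$. The integral of $G(t,\cdot)$ over a symmetric interval is strictly decreasing in $t$. So the functions $\varphi_{n,1}$ are nonincreasing, and by scaling $\gamma_{n,1}=c\,2^{-n}f(64^{-n})$ with one constant $c>0$. Finally, $\sum_{n\in\ZZ}2^{-n}f(64^{-n})\asymp\|f\|_{6,1}$. By Lemma \ref{ltrial}, the supremum of the left side of \eqref{heat} with $q=1$, taken over all integrands with $u^*\le f$, is therefore comparable to $\|f\|_{6,1}$.

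\end{document}
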